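\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm2e}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{A Short Proof of Efficiency and Envy-Freeness\\ for the Constrained Serial Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider random assignment under arbitrary linear constraints, with ties
allowed in preferences. \citet{shende2020} introduced the Constrained Serial
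Rule for this problem and showed that it is constrained ordinally efficient and
envy-free among agents of the same type. We give a short, self-contained proof
of both results. One convex combination shows that the outcome is max-min fair,
and efficiency follows immediately. Envy-freeness follows from one exchange, in
which two agents keep the best parts of their lotteries and swap the rest. The
proof uses no polyhedral theory, no duality and no case analysis.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When indivisible objects are assigned without money, lotteries make it possible
to reconcile \emph{efficiency} with \emph{fairness}. The \emph{Probabilistic
Serial} mechanism of \citet{bm2001} does so for strict preferences: no other
random assignment stochastically dominates its outcome, and no agent envies
another. \citet{ks2006} obtained the same guarantees for preferences with ties.

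In applications such as school choice and course allocation, quotas and other
requirements rule out some assignments. The \emph{Constrained Serial Rule} of
\citet{shende2020} handles ties together with any system of linear constraints.
Her main results are that its outcome is ordinally efficient among the feasible
assignments, and that there is no envy between two agents who enter the
constraints in the same way.

Her proof has four steps. It projects the feasible region of a linear program
by Fourier--Motzkin elimination and determines the signs of the resulting
coefficients. It then derives a lemma on bottleneck agents from a tight
inequality of the projection, in two cases. Efficiency is proved by examining
the first round in which a dominating assignment departs from the outcome.
Finally, envy is excluded by a small trade of two objects, whose choice requires
another two cases, according to whether the envied agent is a bottleneck in a
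certain round.

\subsection{Our Contributions}
\label{sec:contributions}

We prove both results for the same mechanism, under the same hypotheses, and
for every choice that the mechanism leaves open. Call the probability that an
agent gets an object from her top $\ell$ indifference classes a \emph{share}.
Lemma~\ref{lem:maxmin} says that a share equal to $\lambda$ can be raised only
by lowering some other share to a value below $\lambda$. Its proof is one
paragraph, and its statement does not mention rounds or bottlenecks, so these
play no further part.

Efficiency is a special case of the lemma. For envy-freeness, suppose that agent
$i$ has probability $\lambda$ of getting an object from a set $T$ of her top
classes. We let $i$ and another agent $j$ of her type each keep the best
$\lambda$ units of her own lottery, and we swap what remains. No share is
lowered below $\lambda$, and $i$ now holds at least as much of $T$ as $j$ did.
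By the lemma, this amount is at most $\lambda$. The argument needs no choice of
objects and no information about how the mechanism treated $j$.

\subsection{Other Related Work}
\label{sec:related}

The property in Lemma~\ref{lem:maxmin} is a form of \emph{max-min fairness}
\citep{bg1992}. Computing max-min fair points of convex sets by successive
optimization is well understood \citep{opt2005,rl2007}, and the convex
combination in our proof is the standard device of that subject, which we do not
claim as new. The idea of treating shares as the quantities to be equalized is
due to \citet{bogomolnaia2015}, who characterized the serial rule as their
leximin maximizer. The ordinal fairness axiom of \citet{hhkku2014} is a related
condition for the unconstrained model.

Apart from \citet{shende2020}, the closest work is that of \citet{ab2022},
which generalizes a rule of \citet{as2014}. Their Vigilant Eating Rule is a
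different algorithm, defined for any closed feasible set. They prove constrained
efficiency, a leximin characterization for convex feasible sets, and equal
treatment of agents who have the same constraints \emph{and} the same
preferences. Theorem~\ref{thm:envy} below compares agents whose preferences are
unrelated.

Other constrained eating mechanisms appear in \citet{bckm2013} and
\citet{balbuzanov2022}. For strict preferences, \citet{ass2020} obtain
envy-freeness within types under distributional quotas, and \citet{st2026}
obtain envy-freeness under minimum quotas. The classical argument of
\citet{bm2001} is that once an agent's favorite objects are closed to her, they
are closed to everyone. Our exchange can be viewed as a static version of that
argument, and it takes the place of the two-object trade of \citet{shende2020}.
We are not aware of an earlier use of it for this purpose. None of the results
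cited here is used in our proofs.

\section{Model and Preliminaries}
\label{sec:model}

We use the model of \citet{shende2020}. There is a set $N$ of $n$ agents and a
set $O$ of $\rho$ objects, with $q_o$ copies of object $o$. Agent $i$ has a
complete and transitive preference $\succeq_i$ on $O$ with $E_i$ indifference
classes. For $1\le \ell\le E_i$, the union of her best $\ell$ classes is denoted
by $T_i(\ell)$.

A \emph{random assignment} is a non-negative vector
$\bx=(x_{i,o})_{i\in N,\,o\in O}$ with $\sum_o x_{i,o}=1$ for each agent $i$
and $\sum_i x_{i,o}\le q_o$ for each object $o$. We write $\bx_i$ for the
lottery of agent $i$, and $x_i(S)=\sum_{o\in S}x_{i,o}$ for $S\subseteq O$. The
\emph{shares} of $\bx$ are the numbers
\[
  x_i[\ell]=x_i(T_i(\ell)), \qquad i\in N,\quad 1\le \ell\le E_i .
\]
They are linear in $\bx$ and non-decreasing in $\ell$, and $x_i[E_i]=1$.

The constraints are given by a real matrix $A=[a^c_{i,o}]$, with one row for
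each constraint $c$, and a vector $\bb$. The set $X$ of \emph{feasible}
assignments consists of the random assignments with $A\bx\le\bb$. It is compact
and convex, and it is assumed to be non-empty. We fix the preference profile
throughout, so $A$ and $\bb$ may depend on it.

One lottery \emph{stochastically dominates} another for agent $i$ if it gives at
least as much probability to every $T_i(\ell)$. In terms of shares, the two
properties of interest read as follows.

\begin{definition}[Constrained Ordinal Efficiency]
An assignment $\bx\in X$ is \emph{constrained ordinally efficient} if no
$\by\in X$ satisfies $y_i[\ell]\ge x_i[\ell]$ for all $i$ and $\ell$ with at
least one inequality strict.
\end{definition}

\begin{definition}[Agent Type]
Agents $i$ and $j$ have the \emph{same type} if $a^c_{i,o}=a^c_{j,o}$ for all
$c$ and $o$.
\end{definition}

\begin{definition}[Envy-freeness among agents of the same type]
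An assignment $\bx$ is \emph{envy-free among agents of the same type} if
$x_i(T_i(\ell))\ge x_j(T_i(\ell))$ for all $\ell$ whenever $i$ and $j$ have the
same type.
\end{definition}

\section{The Constrained Serial Rule}
\label{sec:rule}

The rule raises the agents' shares at a common rate for as long as the
constraints permit. When a group of agents blocks further progress, its members
are promised what they have reached, and each of them moves on to her next
share.

\subsection{Mechanism}
\label{sec:mechanism}

In round $t$, each agent $k$ has a \emph{threshold} $\ell_k^t$, and there is a
set $F^t$ of \emph{promises}. A promise is a triple $(k,m,\gamma)$, and $\by$
\emph{keeps} it if $y_k[m]\ge\gamma$. Let $X^t$ be the compact convex set of
feasible assignments that keep every promise in $F^t$. For $S\subseteq N$, let
\begin{equation}
\label{eq:value}
  v^t(S)=\max_{\by\in X^t}\ \min_{k\in S}\ y_k[\ell_k^t],
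\end{equation}
where the minimum over the empty set is $1$.\footnote{For $S\neq\emptyset$,
this is the value of the program $LP(S,F^t,(\ell^t_k)_{k\in N})$ of
\citet{shende2020}, with its auxiliary variables eliminated. For $S=\emptyset$
that program is unbounded. Under either convention the empty set is never a
bottleneck set, so the mechanism is the same.} Removing agents from $S$ cannot
decrease $v^t(S)$. Algorithm~\ref{alg:csr} states the rule. We call $B^t$ the
\emph{bottleneck set} of round $t$.

\begin{algorithm}[htb]
$F^1\leftarrow\emptyset$, and $\ell_k^1\leftarrow 1$ for all $k\in N$\;
\For{$t=1,2,\ldots$}{
  $\lambda^t\leftarrow v^t(N)$, and let $\bx^t\in X^t$ attain this value\;
  \lIf{$\lambda^t=1$}{\Return $\bx^t$}
  Choose an inclusion-minimal $B^t\subseteq N$ with $v^t(B^t)=\lambda^t$\;
  $F^{t+1}\leftarrow F^t\cup\{(k,\ell_k^t,\lambda^t)\mid k\in B^t\}$\;
  $\ell_k^{t+1}\leftarrow\ell_k^t+1$ for $k\in B^t$, and
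  $\ell_k^{t+1}\leftarrow\ell_k^t$ for $k\notin B^t$\;
}
\caption{The Constrained Serial Rule \citep{shende2020}}
\label{alg:csr}
\end{algorithm}

\subsection{Properties}
\label{sec:properties}

We begin by checking, as Shende does, that the algorithm stops. We also record
that its values never decrease.

\begin{proposition}
\label{prop:terminates}
Algorithm~\ref{alg:csr} is well defined and stops within $n\rho$ rounds. Its
outcome is feasible and keeps every promise made, and
$\lambda^1\le\lambda^2\le\cdots$.
\end{proposition}

\begin{proof}
The set $X^1=X$ is non-empty. Suppose that $X^t$ is non-empty and
$\lambda^t<1$. A bottleneck set exists because $v^t(N)=\lambda^t$, and it is
non-empty because $v^t(\emptyset)=1$. It contains no agent $k$ with
$\ell_k^t=E_k$, since removing her would not change the minimum in
\eqref{eq:value}. Hence some threshold rises and all thresholds stay in range,
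which can happen at most $n(\rho-1)$ times. The assignment $\bx^t$ keeps the new
promises, so $\bx^t\in X^{t+1}$, and
$\lambda^{t+1}\ge\min_k x^t_k[\ell_k^{t+1}]\ge\lambda^t$. Finally, the outcome
lies in the last set $X^t$.
\end{proof}

The next lemma is all that we need to know about the outcome. Informally, a
share can be raised only by lowering another share to below its level.

\begin{lemma}
\label{lem:maxmin}
Let $\bx$ be an outcome of Algorithm~\ref{alg:csr}, and let
$\lambda=x_i[\ell]$ be one of its shares. If $\by\in X$ satisfies
\begin{equation}
\label{eq:protect}
  y_k[m]\ \ge\ \min\{x_k[m],\lambda\}\qquad\text{for all $k$ and $m$},
\end{equation}
then $y_i[\ell]\le\lambda$.
\end{lemma}

\begin{proof}
Suppose that $y_i[\ell]>\lambda$, so that $\lambda<1$. The share of $\bx$ at
agent $i$'s final threshold is $1$, so that threshold exceeds $\ell$, and there
is a round $t$ with $i\in B^t$ and $\ell_i^t=\ell$. Since $\bx$ keeps all
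promises, $\lambda^t\le\lambda$, and every $(k,m,\gamma)\in F^{t+1}$ has both
$\gamma\le x_k[m]$ and $\gamma\le\lambda^t\le\lambda$. By \eqref{eq:protect},
$\by$ keeps these promises too. Thus $\by\in X^t$ and
\[
  y_k[\ell_k^t]\ge\lambda^t\quad\text{for all $k\in B^t$, strictly for $k=i$.}
\]
Since $B^t$ is minimal, some $\bz\in X^t$ has $z_k[\ell_k^t]>\lambda^t$ for all
$k\in B^t\setminus\{i\}$. For small $\eps>0$, the assignment
$(1-\eps)\by+\eps\bz\in X^t$ then gives every $k\in B^t$ more than $\lambda^t$
at her threshold $\ell_k^t$. This contradicts $v^t(B^t)=\lambda^t$.
\end{proof}

Efficiency is the case of the lemma in which no share is lowered at all.

\begin{theorem}
\label{thm:efficient}
For every preference profile and every non-empty feasible set $X$, every outcome
of Algorithm~\ref{alg:csr} is constrained ordinally efficient.
\end{theorem}

\begin{proof}
Let $\bx$ be an outcome. If $\by\in X$ has $y_k[m]\ge x_k[m]$ for all $k$ and
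$m$, then \eqref{eq:protect} holds for every $\lambda$. By
Lemma~\ref{lem:maxmin}, $y_i[\ell]\le x_i[\ell]$ for all $i$ and $\ell$.
\end{proof}

For fairness, we note that the right side of \eqref{eq:protect} depends only on
the best $\lambda$ units of each agent's lottery. The remainder is free to be
traded.

\begin{theorem}
\label{thm:envy}
For every preference profile and every non-empty feasible set $X$, every outcome
of Algorithm~\ref{alg:csr} is envy-free among agents of the same type.
\end{theorem}

\begin{proof}
Let $\bx$ be an outcome, let $i\ne j$ have the same type, and put $T=T_i(\ell)$
and $\lambda=x_i(T)$. For $k\in\{i,j\}$, go through the objects from $k$'s best
to her worst, breaking ties arbitrarily, and collect probability from $\bx_k$
until the total is exactly $\lambda$. This splits $\bx_k=\bp_k+\br_k$ into a
collected part $\bp_k\ge0$ of mass $\lambda$ and a remainder $\br_k\ge0$ of mass
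$1-\lambda$, with
\begin{equation}
\label{eq:head}
  p_k(T_k(m))=\min\{x_k[m],\lambda\}\qquad\text{for all $m$}.
\end{equation}
Swap the remainders: let $\by_i=\bp_i+\br_j$ and $\by_j=\bp_j+\br_i$, and let
$\by$ agree with $\bx$ for all other agents. Both new vectors are lotteries, and
$\by_i+\by_j=\bx_i+\bx_j$. So the total of each object is unchanged, and
$A\by=A\bx$ because $i$ and $j$ have the same type. Hence $\by\in X$, and
\eqref{eq:head} gives \eqref{eq:protect}. Since $p_i(T)=\lambda\ge p_j(T)$,
Lemma~\ref{lem:maxmin} yields
\[
  x_i(T)=\lambda\ \ge\ y_i(T)=p_i(T)+x_j(T)-p_j(T)\ \ge\ x_j(T). \qedhere
\]
\end{proof}

This completes the proof of the two main results. The following example shows
how the exchange rules out an assignment with envy.

\begin{example}
There are two agents and one copy of each of the objects $a,b,c$. The
preferences are $a\succ_1 c\succ_1 b$ and $b\succ_2 a\succ_2 c$, and the only
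constraint is $x_{1,b}+x_{2,b}\le\frac14$. In the coordinates $(a,b,c)$, let
$\bx_1=(\frac14,0,\frac34)$ and $\bx_2=(\frac34,\frac14,0)$. Agent $1$ envies
agent $2$ on $T=\{a\}$, where $\lambda=\frac14$. In the exchange, agent $1$
keeps her quarter of $a$ and agent $2$ keeps her quarter of $b$, which gives
$\by_1=(1,0,0)$ and $\by_2=(0,\frac14,\frac34)$. Agent $2$ is worse off, but
none of her shares falls below $\frac14$, while agent $1$'s first share rises.
By Lemma~\ref{lem:maxmin}, the rule does not select $\bx$.
\end{example}

\subsection{Computational Complexity}
\label{sec:complexity}

For completeness, we verify that the rule runs in polynomial time on rational
input. As in \citet{shende2020}, a bottleneck set is found by starting from $N$
and deleting each agent in turn if the value stays equal to $\lambda^t$. The
result is minimal because $v^t$ is monotone. In total, at most $n\rho(n+1)$
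linear programs are solved, each in time polynomial in its encoding length
\citep{khachiyan1979}.

It remains to bound the length of the numbers $\lambda^t$, which enter later
programs. For a non-final round $t$, consider the polytope of points
$(\by,\mu^1,\ldots,\mu^t)\in X\times[0,1]^t$ with $y_k[\ell_k^s]\ge\mu^s$ for
all $s\le t$ and $k\in B^s$. It contains $(\bx^t,\lambda^1,\ldots,\lambda^t)$.
If one of its points has $\mu^r=\lambda^r$ for all $r<s$, then $\by\in X^s$, and
so $\mu^s\le v^s(B^s)=\lambda^s$. Thus $(\lambda^1,\ldots,\lambda^t)$ is the
lexicographic maximum of $(\mu^1,\ldots,\mu^t)$, and it is attained at a vertex.
The polytope has at most $2n\rho$ variables and is described by the input data
and the coefficients $0,\pm1$. By Cramer's rule, its vertices have polynomial
length.

\section{Applications}
\label{sec:applications}

We close with two by-products of the proof.

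\subsection{Convex Constraints}

Proposition~\ref{prop:terminates}, Lemma~\ref{lem:maxmin} and
Theorem~\ref{thm:efficient} use only that $X$ is a non-empty compact convex set
of random assignments. Theorem~\ref{thm:envy} uses in addition that feasibility
is preserved when $\bx_i$ and $\bx_j$ are replaced by two lotteries with the
same sum. Both theorems therefore hold under arbitrary closed convex constraints
on the total amounts of the objects received by each type.

The supplies also need not be integers. Dividing by $d$ thus covers a common
demand of $d$ units, where each agent receives a non-negative vector of total
mass $d$ and any further restriction is part of $A\bx\le\bb$.

\subsection{Leximin Optimality}

The usual passage from max-min fairness to leximin optimality shows that the
choices left open in Algorithm~\ref{alg:csr} do not matter to the agents. It
also shows that the rule has the egalitarian property studied by
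\citet{bogomolnaia2015} and \citet{ab2022}.

\begin{corollary}
Let $\bx$ be an outcome of Algorithm~\ref{alg:csr}, and let $\by\in X$ differ
from $\bx$ in some share. When shares are sorted in increasing order, the list
of $\bx$ is lexicographically larger than that of $\by$. In particular, all
outcomes have the same shares.
\end{corollary}

\begin{proof}
Let $\lambda$ be the least value of $\min\{x_k[m],y_k[m]\}$ over the pairs
$(k,m)$ at which the shares differ. Then the shares below $\lambda$ are the same
in $\bx$ and $\by$, and \eqref{eq:protect} holds. By \eqref{eq:protect} and
Lemma~\ref{lem:maxmin}, every share that equals $\lambda$ in $\bx$ also equals
$\lambda$ in $\by$. At a pair that defines $\lambda$, we must therefore have
$y_k[m]=\lambda<x_k[m]$. So $\lambda$ occurs more often in the list of $\by$,
which proves the first claim. The second follows because two outcomes cannot
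each have the larger list.
\end{proof}

\end{document}
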